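\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,longtable}
\newcommand\g{{\mathfrak g}}
\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\PP{\mathbb P}
\newcommand\A{\mathfrak A}
\newcommand\X{\mathfrak X}
\newcommand\SL{\operatorname{SL}}
\newcommand\GL{\operatorname{GL}}
\newcommand\SO{\operatorname{SO}}
\newcommand\End{\operatorname{End}}
\newcommand\dv{\operatorname{div}}
\newcommand\tr{\operatorname{tr}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{defi}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Prob}[Thm]{Problem}
\numberwithin{equation}{section}
\title{Embeddings of homogeneous spaces into modules of minimal length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Let $G/H$ be a quasiaffine homogeneous space of a connected reductive
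group. We express the least number of irreducible summands of a
$G$-module containing $G/H$ through the group of central automorphisms
of $G/H$. The formula has one class of exceptions, where the number is
$1$ or $2$. Both values occur, which corrects a theorem of Losev, and it
is NP-hard to distinguish them. For closed embeddings of affine
homogeneous spaces, and for projective embeddings of arbitrary ones, we
obtain formulas with no exceptions.
\end{abstract}
\maketitle

\section{Introduction}
We work over $\C$. Let $G$ be a connected reductive algebraic group, $B$
a Borel subgroup and $H$ a closed subgroup of $G$. Embeddings are
equivariant and locally closed. The {\it length} of a $G$-module is the
number of summands in its decomposition into irreducible modules.

By Chevalley's theorem, $G/H$ is an orbit in $\PP(V)$ for some
$G$-module $V$. It is an orbit in some module exactly when it is
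quasiaffine, and then $H$ is called {\it observable}. It is a closed
orbit in some module exactly when $H$ is reductive. None of these
statements controls the length of the module.

\begin{Prob}\label{Prob}
Find the least lengths $\ell(G/H)$, $\ell_{cl}(G/H)$, $\ell_{pr}(G/H)$
of a nonzero $G$-module $V$ such that $G/H$ has, respectively, an
embedding into $V$, a closed embedding into $V$, an embedding into
$\PP(V)$.
\end{Prob}

The answer uses a notion introduced by Knop, \cite{Knop}.

\begin{defi}
An equivariant automorphism of $G/H$ is {\it central} if for each
$\lambda\in\X(B)$ it is scalar on the space $\C(G/H)^{(B)}_\lambda$ of
$B$-semiinvariant rational functions of weight $\lambda$.
\end{defi}

Central automorphisms form a diagonalizable subgroup
$\A_{G,H}\subset N_G(H)/H$, whose preimage in $N_G(H)$ is denoted by
$H^{sat}$. For the computation of $\A_{G,H}$ see \cite{Losev,weight}.
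Given a diagonalizable group $A$, let $d(A)$ be the least number of
generators of its character group. This is also the least $k\geqslant0$
such that $A$ embeds into $(\C^\times)^k$.

The case of length one was studied by Losev, \cite{Losev}, in response
to a question of Arzhantsev. The first main theorem of that paper
asserts, for observable $H$, that $\ell(G/H)=1$ if and only if
$\A_{G,H}$ is finite cyclic or isomorphic to $\C^\times$. The second
asserts, for reductive $H$, that $\ell_{cl}(G/H)=1$ if and only if
$\A_{G,H}$ is finite cyclic.

The first assertion needs a correction. The $\SL_3$-variety of pairs of
linearly independent vectors in $\C^3$ has $\A_{G,H}\cong\C^\times$, and
it does not embed into any irreducible module (Example \ref{Ex:frames}).
The following definition isolates the source of the failure.

\begin{defi}
An observable subgroup $H$ is {\it exceptional} if
$\A_{G,H}\cong\C^\times$ and $H^{sat}$ is not observable.
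\end{defi}

If $H$ is reductive, then so is $H^{sat}$, and $H$ is not exceptional.
Here is our main result.

\begin{Thm}\label{Thm:main}
Let $H\subset G$ be observable. If $H$ is not exceptional, then
$$\ell(G/H)=\max\{1,d(\A_{G,H})\}.$$
If $H$ is exceptional, then $\ell(G/H)\leqslant2$. In particular, for
every observable $H$ and every $k\geqslant2$ the following conditions
are equivalent:
\begin{itemize}
\item[(a)] $G/H$ embeds into a $G$-module of length $k$.
\item[(b)] $\A_{G,H}$ embeds into $(\C^\times)^k$.
\end{itemize}
\end{Thm}

We give no criterion separating the values $1$ and $2$ for exceptional
subgroups. The next theorem shows that, unless $\mathrm P=\mathrm{NP}$,
no such criterion can be checked in polynomial time.

\begin{Thm}\label{Thm:NP}
Both values $\ell(G/H)=1$ and $\ell(G/H)=2$ occur for exceptional
subgroups. It is NP-hard to decide between them, already for solvable
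exceptional subgroups of special linear groups.
\end{Thm}

The subgroups in this theorem are given by the vanishing of some matrix
entries and by monomial equations in the diagonal entries, with
exponents written in binary.

Theorem \ref{Thm:main} is deduced from a description of all modules
containing $G/H$, provided one of the highest weights is large enough.
Let $\Psi$ be the monoid of dominant weights $\lambda$ with
$V(\lambda)^H\neq0$. For $\lambda\in\Psi$ the group $\A_{G,H}$ acts on
$V(\lambda)^H$ by a character, which we denote by $\chi_\lambda$.

\begin{Thm}\label{Thm:stable}
Let $H\subset G$ be observable. There is $\lambda_0\in\Psi$ such that
for all $k\geqslant1$, $\lambda_1\in\lambda_0+\Psi$ and
$\lambda_2,\ldots,\lambda_k\in\Psi$ the following conditions on
$V=\bigoplus_{i=1}^kV(\lambda_i)$ are equivalent:
\begin{itemize}
\item[(a)] $G/H$ embeds into $V$.
\item[(b)] The characters $\chi_{\lambda_1},\ldots,\chi_{\lambda_k}$
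generate $\X(\A_{G,H})$.
\item[(c)] A general vector of $V^H$ has stabilizer $H$.
\end{itemize}
\end{Thm}

For closed embeddings we have the following extension of Losev's second
theorem to all lengths.

\begin{Thm}\label{Thm:closed}
If $H\subset G$ is reductive, then
$$\ell_{cl}(G/H)=\max\{1+\dim\A_{G,H},\ d(\A_{G,H})\}.$$
\end{Thm}

Finally, let $H$ be arbitrary. Denote by $\overline H$ the group of all
$g\in G$ preserving every $H$-stable effective divisor on $G/B$.

\begin{Thm}\label{Thm:proj}
Every closed subgroup $H\subset G$ is normal in $\overline H$, the
quotient is diagonalizable, and
$$\ell_{pr}(G/H)=1+d(\overline H/H).$$
In particular, $H$ is the stabilizer of a line in an irreducible module
if and only if $H=\overline H$.
\end{Thm}

For spherical $H$ the group $\overline H$ is the spherical closure, and
the last assertion is due to Bravi and Luna, \cite{BL}, 2.4.2. Our
Lemma \ref{Lem:product} adapts their idea of distinguishing the
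components of a divisor by multiplicities. The Galois argument in the
proof of Theorem \ref{Thm:stable} is taken from \cite{Losev}, Section 3.
The theorems of \cite{Losev} are not used.

Theorems \ref{Thm:main} and \ref{Thm:stable} are proved in Section
\ref{S:main}, and the other three in Sections
\ref{S:NP}--\ref{S:proj}. Section \ref{S:ex} contains examples,
including the solution of the analogous problem for compact groups.

\section{Notation and conventions}
\begin{longtable}{p{2.2cm} p{9.4cm}}
$H^\circ$, $R_u(H)$& the identity component and the unipotent radical of $H$.\\
$G_v$, $G_{[v]}$& the stabilizers of a vector $v$ and of the line $\C v$.\\
$V(\lambda)$& the irreducible $G$-module of highest weight $\lambda$.\\
$\lambda^*$& the highest weight of $V(\lambda)^*$.\\
$W^H$, $W^g$& the elements of $W$ fixed by $H$, respectively by $g$.\\
$\X(H)$& the character group of $H$, written additively.\\
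$Z(G)$& the center of $G$.
\end{longtable}

Modules are rational and finite dimensional. We use the Zariski topology
unless the contrary is stated. The space $G/H$ embeds into $V$ (resp.,
$\PP(V)$) if and only if $H=G_v$ (resp., $H=G_{[v]}$) for some $v\in V$.
If $H$ is observable, then every $H$-module is an $H$-submodule of a
$G$-module, see \cite{Grosshans}, Theorem 2.1.

We identify $V(\lambda)$ with the space of all $f\in\C[G]$ such that
$f(gb)=\lambda^*(b)f(g)$ for $g\in G$, $b\in B$, where $G$ acts by left
translations. Multiplication of functions gives the {\it Cartan product}
$V(\lambda)\times V(\mu)\to V(\lambda+\mu)$. It is equivariant and has
no zero divisors. The quotient of two nonzero elements of $V(\lambda)$
is a rational function on $G/B$. Inversion in $G$ identifies
$V(\lambda)^H$ with $\C[G/H]^{(B)}_{\lambda^*}$, and $\C(G/B)^H$ with
$\C(G/H)^B$.

A nonzero $v\in V(\lambda)$ is a section of a line bundle on $G/B$. Its
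zero divisor $\dv(v)$ determines $v$ up to a scalar. Hence $G_{[v]}$ is
the stabilizer of $\dv(v)$.

\section{Proof of Theorems \ref{Thm:main} and \ref{Thm:stable}}\label{S:main}
In this section $H$ is observable, $\A:=\A_{G,H}$ and $F:=\C(G/B)^H$.
The plan is as follows. We first show that for large $\lambda$ the
stabilizer of a general vector of $V(\lambda)^H$ fixes all of
$V(\lambda)^H$. Next we compare such a stabilizer with $H^{sat}$, which
gives Theorem \ref{Thm:stable}. It then remains to find generators of
$\X(\A)$ among the characters $\chi_\lambda$ with large $\lambda$.

\begin{Lem}\label{Lem:sat}
\begin{enumerate}
\item Every element of $F$ has the form $a/b$ with $a,b\in V(\lambda)^H$
for some $\lambda\in\Psi$.
\item $H^{sat}$ consists of all $g\in G$ that act by a scalar on each
$V(\lambda)^H$.
\item The map $\lambda\mapsto\chi_\lambda$ is additive, and its image
generates the group $\X(\A)$.
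\item Let $v=(v_1,\ldots,v_k)\in\bigoplus_iV(\lambda_i)^H$. Then
$G_v\cap H^{sat}=H$ if and only if the $\chi_{\lambda_i}$ with
$v_i\neq0$ generate $\X(\A)$.
\end{enumerate}
\end{Lem}
\begin{proof}
Let $f\in\C(G/H)$ be $B$-semiinvariant. Since $G/H$ is quasiaffine, the
$B$-stable ideal $\{q\in\C[G/H]\mid qf\in\C[G/H]\}$ is nonzero. By the
Lie--Kolchin theorem it contains a $B$-eigenvector. So $f$ is a quotient
of two regular semiinvariants. This proves (1). It also shows that an
element of $N_G(H)$ lies in $H^{sat}$ if and only if it acts by a scalar
on each $V(\lambda)^H$.

Let $Q\subset G$ be the group described in (2). The scalars define a
homomorphism $Q\to\prod_{\lambda\in\Psi}\C^\times$. Its kernel fixes all
$H$-fixed vectors in all $G$-modules, and so equals $H$. Thus
$Q\subset N_G(H)$, which proves (2), and the common kernel of the
$\chi_\lambda$ in $\A$ is trivial. A set of characters of a
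diagonalizable group generates the character group exactly when its
common kernel is trivial. This gives (4) and the second part of (3).
Additivity follows by taking Cartan products.
\end{proof}

The next lemma does not involve $H$.

\begin{Lem}\label{Lem:product}
Let $u,w$ be nonzero vectors in irreducible $G$-modules.
\begin{enumerate}
\item $(G_{[uw]})^\circ\subset G_{[u]}\cap G_{[w]}$.
\item $G_{[uw^n]}=G_{[u]}\cap G_{[w]}$ for all sufficiently large $n$.
\item For any family $(w_j)$ of nonzero vectors in irreducible modules
there is a monomial $y$ in the $w_j$ with
$G_{[y]}=\bigcap_jG_{[w_j]}$.
\end{enumerate}
\end{Lem}
\begin{proof}
A connected group preserving a divisor preserves each of its components,
whence (1). Let $n$ exceed all multiplicities of $\dv(u)$. Divide the
multiplicities of $\dv(uw^n)=\dv(u)+n\dv(w)$ by $n$. The remainders form
$\dv(u)$ and the quotients form $\dv(w)$, whence (2). In (3) the family
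may be assumed finite, because $G$ is Noetherian. Now apply (2)
repeatedly.
\end{proof}

\begin{Lem}\label{Lem:nu}
There are $\nu\in\Psi$ and a nonzero $w\in V(\nu)^H$ such that
$G_{[w]}=H^{sat}$ and the quotients of elements of $V(\nu)^H$ generate
the field $F$ over $\C$.
\end{Lem}
\begin{proof}
The field $F\subset\C(G/B)$ is finitely generated. Write its generators
as in Lemma \ref{Lem:sat}(1), with a common denominator
$b\in V(\nu_1)^H$. By Lemmas \ref{Lem:sat}(2) and \ref{Lem:product}(3),
there is $y\in V(\nu_2)^H$ with $G_{[y]}=H^{sat}$. Take
$\nu=\nu_1+n\nu_2$ and $w=by^n$ with $n$ large.
\end{proof}

Fix such $\nu$ and $w$, and put
$$N:=2\dim G+1,\qquad\lambda_0:=N\nu.$$

\begin{Prop}\label{Prop:general}
Let $\lambda\in\lambda_0+\Psi$, $W=V(\lambda)^H$, and let $S\subset G$
be the pointwise stabilizer of $W$. Then $S$ acts trivially on $F$,
$S^\circ\subset H^{sat}$, and $G_v=S$ for general $v\in W$.
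\end{Prop}
\begin{proof}
Choose a nonzero $u\in V(\lambda-\lambda_0)^H$. The space $W$ contains
$V(\nu)^Hw^{N-1}u$. Hence $S$ fixes all quotients of elements of
$V(\nu)^H$, and so acts trivially on $F$. Since $S$ fixes $w^Nu$, Lemma
\ref{Lem:product}(1) gives $S^\circ\subset G_{[w]}=H^{sat}$.

If $F=\C$, then $\dim W=1$ and the last claim is clear. Let $F\neq\C$.
Then $\dim V(\nu)^H\geqslant2$. For linearly independent
$a,b\in V(\nu)^H$ the function $a/b$ is transcendental over $\C$. So the
vectors $a^ib^{N-i}u$, $0\leqslant i\leqslant N$, span a subspace
$Y(a,b)\subset W$ of dimension $N+1$. We claim that
\begin{equation}\label{eq:codim}
\dim W-\dim W^g>\dim G\quad\text{for every }g\in G\setminus S.
\end{equation}

Suppose that $g$ acts trivially on $F$. Any two nonzero vectors of $W$
differ by a factor from $F$. As $g\notin S$, it follows that $W^g=0$.
Since $\dim W\geqslant N+1$, we get (\ref{eq:codim}).

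Otherwise $g$ moves some quotient $a/b$ with $a,b\in V(\nu)^H$. Put
$Y=Y(a,b)$. An equality $ax=by$ with nonzero $x,y\in Y^g$ would imply
that $g$ fixes $a/b=y/x$. Therefore $aY^g\cap bY^g=0$. Both subspaces
lie in $aY+bY$, which has dimension $N+2$. Thus
$2\dim Y^g\leqslant N+2$, and
$$\dim W-\dim W^g\geqslant\dim Y-\dim Y^g\geqslant N/2>\dim G.$$

By (\ref{eq:codim}), the variety
$\{(g,v)\in(G\setminus S)\times W\mid gv=v\}$ has dimension less than
$\dim W$. Its projection to $W$ is not dense, and every vector outside
this projection has stabilizer $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:stable}]
The implication (c)$\Rightarrow$(a) is clear, and (a)$\Rightarrow$(b)
follows from Lemma \ref{Lem:sat}(4). Assume (b), and apply Proposition
\ref{Prop:general} to $\lambda_1$. A general
$v=(v_1,\ldots,v_k)\in V^H$ has nonzero components and satisfies
$G_v\subset G_{v_1}=S$. By Lemma \ref{Lem:sat}(4),
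$G_v\cap H^{sat}=H$. Since $S^\circ\subset H^{sat}$, we get
$(G_v)^\circ=H^\circ$. In particular, $G_v$ normalizes $H^\circ$ and
acts on the field $F':=\C(G/B)^{H^\circ}$.

The extension $F'/F$ is Galois, and its group is the image of the finite
group $H/H^\circ$. Let $g\in G_v$. As $g$ is trivial on $F$, there is
$h\in H$ such that $g':=h^{-1}g$ is trivial on $F'$. For
$\lambda\in\Psi$ the element $g'$ preserves $V(\lambda)^{H^\circ}$ and
has an eigenvector there. All other vectors of this space are obtained
from the eigenvector by multiplying by elements of $F'$. So $g'$ is
scalar on $V(\lambda)^{H^\circ}$, and hence on $V(\lambda)^H$. By Lemma
\ref{Lem:sat}(2), $g'\in H^{sat}\cap G_v=H$. Thus $G_v=H$.
\end{proof}

Put $\Sigma:=\{\chi_\lambda\mid\lambda\in\Psi\}$. This is a submonoid of
$\X(\A)$ generating it as a group.

\begin{Lem}\label{Lem:all}
If $\A$ is finite or $H^{sat}$ is observable, then $\Sigma=\X(\A)$.
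Consequently, every character of $\A$ equals $\chi_\lambda$ for some
$\lambda\in\lambda_0+\Psi$.
\end{Lem}
\begin{proof}
A submonoid of a finite group is a subgroup, which settles the first
case. In the second case any $\theta\in\X(\A)$ is the weight of an
$H^{sat}$-eigenvector in some $G$-module. Projecting this vector to a
suitable irreducible summand, we get $\theta\in\Sigma$. For the last
claim apply this to $\theta-\chi_{\lambda_0}$.
\end{proof}

In general $\Sigma\neq\X(\A)$. By the following lemma, this is harmless
when there are at least two summands.

\begin{Lem}\label{Lem:monoid}
Let $M$ be an abelian group that can be generated by $k\geqslant2$
elements, $M_+$ a submonoid generating $M$ as a group, and $\sigma\in M$.
Then $M$ is generated by $k$ elements of $\sigma+M_+$.
\end{Lem}
\begin{proof}
Taking preimages under an epimorphism $\Z^k\to M$, we may assume that
$M=\Z^k$. For each $x\in M$ there is $s_x\in M_+$ with $x+s_x\in M_+$.
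Let $s$ be the sum of the $s_x$, where $x$ runs over the standard basis
vectors and their negatives. Then $x+s\in M_+$ for these $x$. Hence for
every $x\in M$ we have $x+ns\in M_+$ for all large $n$.

Choose a new basis $e_1,\ldots,e_k$ of $M$ with $s\in\Z e_1$. For large
$n$ the $k$ elements
$$ns+e_1+e_2,\quad ns+e_2,\quad\ldots,\quad ns+e_k$$
lie in $\sigma+M_+$. The subgroup they generate contains $e_1$, hence
$s$, hence every $e_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:main}]
Lemma \ref{Lem:sat}(4) gives $\ell(G/H)\geqslant d(\A)$. Let
$k\geqslant\max\{2,d(\A)\}$. Lemma \ref{Lem:monoid}, applied to
$M_+=\Sigma$ and $\sigma=\chi_{\lambda_0}$, gives
$\lambda_1,\ldots,\lambda_k\in\lambda_0+\Psi$ satisfying condition (b)
of Theorem \ref{Thm:stable}. So $G/H$ embeds into a module of length $k$.

It remains to consider a nonexceptional $H$ with $d(\A)\leqslant1$. Then
either $\A$ is finite, or $\A\cong\C^\times$ and $H^{sat}$ is
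observable. By Lemma \ref{Lem:all}, there is $\lambda\in\lambda_0+\Psi$
such that $\chi_\lambda$ generates $\X(\A)$. By Theorem
\ref{Thm:stable}, $G/H$ embeds into $V(\lambda)$.
\end{proof}

\begin{Rem}\label{Rem:sign}
Let $\A\cong\C^\times$, so that the $\chi_\lambda$ are integers. Then
$H$ is exceptional if and only if these integers do not take both signs.
Indeed, if $H^{sat}$ is observable, both signs occur by Lemma
\ref{Lem:all}. If both signs occur, there are $\mu\in\Psi$, $a>0$ and
$b\geqslant0$ with $a\chi_\nu+b\chi_\mu=0$. For nonzero $u\in V(\mu)^H$
the stabilizer of $w^{\otimes a}\otimes u^{\otimes b}$ is then $H^{sat}$.

An embedding into $V(\lambda)$ requires $\chi_\lambda=\pm1$. The choice
of $\lambda$ in \cite{Losev}, Section 3, ensures only that
$\chi_\lambda\neq0$. This is where the argument of that paper fails for
$\A\cong\C^\times$.
\end{Rem}

\section{Proof of Theorem \ref{Thm:NP}}\label{S:NP}
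We start with a construction that is also used in Section \ref{S:ex}.
Let $E=\C^n$ have basis $e_1,\ldots,e_n$, let $G=\SL(E\oplus\C)$, and let
$P\subset G$ be the stabilizer of $E$. The restriction map
$\pi:P\to\GL(E)$ is surjective with kernel $R_u(P)$. For a closed
subgroup $\Gamma\subset\GL(E)$ put $H_\Gamma:=\pi^{-1}(\Gamma)$.

The irreducible $G$-modules are the Schur modules
$V(\lambda)=S_\lambda(E\oplus\C)$, where $\lambda$ is a partition with
at most $n$ parts. The space $V(\lambda)^{R_u(P)}$ is an irreducible
$\GL(E)$-module containing $S_\lambda(E)$. Therefore
\begin{equation}\label{eq:Schur}
V(\lambda)^{H_\Gamma}=S_\lambda(E)^\Gamma\subset E^{\otimes|\lambda|}.
\end{equation}
Let $\C^\times\subset T_E\subset\GL(E)$ be the groups of scalar and of
diagonal matrices. If $H_\Gamma$ is observable, then (\ref{eq:Schur})
and Lemma \ref{Lem:sat}(2) show that
$H_{\C^\times\Gamma}\subset H_\Gamma^{sat}$. We identify $\X(T_E)$ with
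$\Z^n$ and write $|x|$ for the sum of the coordinates of $x\in\Z^n$. If
all $x_i\geqslant0$, we put $e^x:=\prod_ie_i^{x_i}\in S^{|x|}E$.

The {\it subset sum problem} asks, for positive integers
$a_1,\ldots,a_r,b$, whether the equation
\begin{equation}\label{eq:subset}
a_1y_1+\ldots+a_ry_r=b
\end{equation}
has a solution in $\{0,1\}^r$. It is NP-complete, see \cite{GJ}, problem
SP13. We construct in polynomial time a subgroup $\Gamma\subset T_E$
such that $H_\Gamma$ is exceptional, and $\ell(G/H_\Gamma)=1$ exactly
when (\ref{eq:subset}) has a solution. This will prove the theorem.

\begin{proof}[Proof of Theorem \ref{Thm:NP}]
{\it Step 1.} Put $n=2r+3$ and $c=b+\sum_ja_j$. Let $f_1,\ldots,f_n$ be
the following affine functions of $y=(y_0,\ldots,y_r)\in\Z^{r+1}$:
$$y_j,\quad1-y_j\quad(1\leqslant j\leqslant r),\qquad2cy_0,\qquad
c(1-y_0)\pm\Big(\sum_{j=1}^ra_jy_j-b\Big).$$
Their sum is the constant $r+2c$. Let $\Pi\subset\Z^{r+1}$ be the set
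where they are all nonnegative. It consists of $\{0\}\times\{0,1\}^r$
and of the points $(1,y_1,\ldots,y_r)$ given by the solutions of
(\ref{eq:subset}).

Define $x(y)\in\Z^n$ by
$$x_i(y)=(n+2)f_i(y)+i+1.$$
The number $m:=|x(y)|$ is positive and independent of $y$. Since
$2\leqslant i+1<n+2$, the coordinates of $x(y)$ are all nonnegative
exactly when $y\in\Pi$.

Let $\Lambda\subset\Z^n$ be the group generated by all $x(y)$, and
$\Lambda_+$ the set of its elements with nonnegative coordinates. The
assignment $(y,1)\mapsto x(y)$ extends to an epimorphism
$\Z^{r+1}\oplus\Z\to\Lambda$. This map is injective. Indeed, the image
of $(y,j)$ has coordinate sum $jm$, and the coordinates of the image of
$(y,0)$ include nonzero multiples of $y_0,\ldots,y_r$. It follows that
$$\{x\in\Lambda_+\mid|x|=m\}=x(\Pi),$$
and that $x(\Pi)$ generates $\Lambda$ if and only if (\ref{eq:subset})
has a solution.

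Let $\Gamma\subset T_E$ be the common kernel of the characters from
$\Lambda$, and put $H=H_\Gamma$. The characters of $T_E$ trivial on
$\Gamma$ are exactly the elements of $\Lambda$. The group $H$ is
solvable, and the basis of $\Lambda$ found above gives equations for it
in polynomial time.

{\it Step 2.} We show that $H$ is exceptional. The coordinates of
$x^0:=x(0)$ are positive and pairwise distinct. By unique factorization
in the symmetric algebra of $E\oplus\C$, the stabilizer in $G$ of the
line $\C e^{x^0}$ is $H_{T_E}$. Every $x\in\Lambda$ is the difference of
$x+jx^0$ and $jx^0$, which lie in $\Lambda_+$ for large $j$. Hence $H$
is the common stabilizer of the monomials $e^x$, $x\in\Lambda_+$.
Finitely many of them suffice, so $H$ is observable.

Let $g\in H^{sat}$. It preserves $\C e^{x^0}$, so $g\in H_{T_E}$. If
$x\in\Lambda$ and $|x|=0$, then $g$ multiplies $e^{x+jx^0}$ and
$e^{jx^0}$ by the same scalar, so $x$ is trivial on $\pi(g)$. Such $x$
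are exactly the characters of $T_E$ trivial on $\C^\times\Gamma$. Thus
$H^{sat}=H_{\C^\times\Gamma}$. The group $\C^\times\cap\Gamma$ consists
of the $m$-th roots of unity. So $\A_{G,H}\cong\C^\times$ and
$\chi_\lambda=|\lambda|/m\geqslant0$. By Remark \ref{Rem:sign}, $H$ is
exceptional.

{\it Step 3.} Suppose that $H=G_v$ with $v\in V(\lambda)$. By Lemma
\ref{Lem:sat}(4), $|\lambda|=m$. By (\ref{eq:Schur}), all $T_E$-weights
occurring in $v$ belong to $x(\Pi)$. The stabilizer of $v$ in $T_E$ is
$\Gamma$, so these weights generate $\Lambda$. Hence (\ref{eq:subset})
has a solution.

{\it Step 4.} Conversely, suppose that $x(\Pi)$ generates $\Lambda$. Let
$v\in S^m(E\oplus\C)$ be a general linear combination of the monomials
$e^x$, $x\in x(\Pi)$. Its stabilizer in $T_E$ is $\Gamma$. Regard $v$ as
a polynomial in $e_1,\ldots,e_n$. The monomials have no zeros on
$(\C^\times)^n$, so by Bertini's theorem the divisor of $v$ on
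$(\C^\times)^n$ is reduced. In other words, every irreducible factor of
$v$ not proportional to one of the $e_i$ is simple.

The multiplicity of $e_i$ in $v$ is $\min_{y\in\Pi}x_i(y)$, which is
congruent to $i+1$ modulo $n+2$. These multiplicities are pairwise
distinct and at least $2$. So $G_v$ preserves each line $\C e_i$, that
is, $G_v\subset H_{T_E}$. Therefore $G_v=H$.
\end{proof}

\section{Proof of Theorem \ref{Thm:closed}}\label{S:closed}
Here $H$, and hence $H^{sat}$, is reductive. We keep the notation of
Section \ref{S:main}. An embedding will be made closed by multiplying
one of its components by a high power of the following vector.

\begin{Lem}\label{Lem:z}
There is a nonzero vector $z$ in an irreducible module such that $Gz$ is
closed, $H^{sat}\subset G_z$, and $H^{sat}$ has finite index in
$G_{[z]}$.
\end{Lem}
\begin{proof}
Choose a maximal compact subgroup $K\subset G$ such that $K\cap H^{sat}$
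is dense in $H^{sat}$, and a $K$-invariant Hermitian inner product on
$V(\nu)$. The orthogonal projector onto $\C w$ has the form
$$w\otimes w'\in V(\nu)\otimes V(\nu^*)\cong\End V(\nu).$$
It is fixed by $K\cap H^{sat}$, hence by $H^{sat}$. So $H^{sat}$ fixes
$z:=ww'$. By Lemma \ref{Lem:product}(1),
$(G_{[z]})^\circ\subset G_{[w]}=H^{sat}$.

The module $V(\nu+\nu^*)$ occurs once in $\End V(\nu)$, and we may
identify $z$ with the corresponding isotypic component of $w\otimes w'$.
The Hermitian adjoint $x\mapsto x^\dagger$ is antilinear and
$K$-equivariant, so it interchanges the isotypic components of types
$\mu$ and $\mu^*$. Since $\nu+\nu^*$ is self-dual and the projector is
self-adjoint, $z^\dagger=z$. For the inner product
$(x,y)=\tr(xy^\dagger)$ and any $\xi$ in the Lie algebra $\g$ of $G$ we
get
$$(\xi\cdot z,z)=\tr([\xi,z]z)=0.$$
By the Kempf--Ness theorem, \cite{KN}, a vector $z$ orthogonal to
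$\g z$ with respect to a $K$-invariant inner product has a closed orbit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:closed}]
{\it Step 1.} Let $v=(v_1,\ldots,v_k)$ be a vector in a module of length
$k\geqslant1$ with $G_v=H$ and $Gv$ closed. We know that
$k\geqslant d(\A)$. The orbit $H^{sat}v$ is closed in $Gv$, has
dimension $\dim\A$, and lies in $\bigoplus_i\C v_i$. If
$\dim\A\geqslant k$, it fills this subspace and so contains $0$. Then
$v=0$ and $\dim\A=0$, a contradiction. So $k>\dim\A$.

{\it Step 2.} Now let $k=\max\{1+\dim\A,d(\A)\}$. Choose an epimorphism
$\Z^k\to\X(\A)$. Its kernel is nonzero. Since $\GL_k(\Z)$ is transitive
on primitive vectors, we may assume that the kernel contains
$(q,\ldots,q)$ for some $q>0$. We get generators
$\theta_1,\ldots,\theta_k$ of $\X(\A)$ with
$q(\theta_1+\ldots+\theta_k)=0$.

By Lemma \ref{Lem:all} and Theorem \ref{Thm:stable}, there are weights
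$\lambda_i$ with $\chi_{\lambda_i}=\theta_i$ and nonzero vectors
$u_i\in V(\lambda_i)^H$ with $\bigcap_iG_{u_i}=H$. Put
$$v=(v_1,\ldots,v_k):=(u_1z^n,u_2,\ldots,u_k),$$
where $n$ is large and divisible by the order of $G_{[z]}/G_z$. By Lemma
\ref{Lem:product}(2), $G_v\subset G_{[z]}$. So $G_v$ fixes $z^n$, and
hence $u_1$. Thus $G_v=H$.

The image of $\A$ under $(\theta_1,\ldots,\theta_k)$ is closed in
$(\C^\times)^k$ and satisfies the equation $(t_1\cdots t_k)^q=1$. So it
is closed in $\C^k$, and the orbit $H^{sat}v$ is closed.

{\it Step 3.} Fix norms on the modules involved, and put
$\varphi(g)=\|gz\|$. Since $Gz$ is closed, after rescaling we have
$\varphi\geqslant1$. By Lemma \ref{Lem:z}, the morphism
$gH^{sat}\mapsto gz$ from $G/H^{sat}$ to the module containing $z$ is
finite. So every regular function on $G/H^{sat}$ satisfies a monic
equation whose coefficients are polynomials in $gz$. Its absolute value
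is therefore bounded by a constant times a power of $\varphi$.

The vector $p:=(u_1\cdots u_k)^q$ is nonzero and fixed by $H^{sat}$. As
this group is reductive, it fixes a covector $\eta$ with
$\langle\eta,p\rangle=1$. The coordinates of $g\eta$ are regular
functions on $G/H^{sat}$, and $\langle g\eta,gp\rangle=1$. Hence there
are $c_1>0$ and $m$, independent of $n$, such that
$\|gp\|\geqslant c_1\varphi(g)^{-m}$ for all $g\in G$. We take $n>m$.

The Cartan product has no zero divisors and unit spheres are compact. So
there is $c_2>0$ with $\|xy^{nq}\|\geqslant c_2\|x\|\,\|y\|^{nq}$ for
all $x,y$ in the modules containing $p,z$, respectively. Therefore
\begin{equation}\label{eq:proper}
\big\|\big((gv_1)\cdots(gv_k)\big)^q\big\|=\|(gp)(gz)^{nq}\|
\geqslant c_1c_2\,\varphi(g)^{nq-m}.
\end{equation}

{\it Step 4.} Let $g_jv\to v'$ in the classical topology. By
(\ref{eq:proper}), the sequence $\varphi(g_j)$ is bounded. Finite
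morphisms are proper, so we may assume that $g_jH^{sat}$ converges in
$G/H^{sat}$. Write $g_j=g'_ja_j$ with $a_j\in H^{sat}$ and
$g'_j\to g\in G$. Then $a_jv\to g^{-1}v'$, and Step 2 gives
$g^{-1}v'\in H^{sat}v$. Thus $Gv$ is closed in the classical topology.
Being constructible, it is Zariski closed.
\end{proof}

\section{Proof of Theorem \ref{Thm:proj}}\label{S:proj}
Let $H$ be any closed subgroup, and $\mathcal E$ the set of nonzero
$H$-eigenvectors in irreducible $G$-modules. This set is closed under
Cartan products. Every line bundle on $G/B$ has a $G$-linearizable
positive power. So every effective divisor has a positive multiple of
the form $\dv(v)$, and
$$\overline H=\bigcap_{v\in\mathcal E}G_{[v]}.$$
By Lemma \ref{Lem:product}(3), $\overline H=G_{[y]}$ for some
$y\in\mathcal E$. For $v\in\mathcal E$ let $\psi(v)$ be the character by
which $\overline H$ acts on $v$. Then $\psi(uv)=\psi(u)+\psi(v)$.

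\begin{proof}[Proof of Theorem \ref{Thm:proj}]
Suppose that $H=G_{[u]}$, where $u=(u_1,\ldots,u_k)$ lies in a module of
length $k$. Such a vector exists by Chevalley's theorem. Deleting
summands, we may assume that all $u_i\neq0$. Then $u_i\in\mathcal E$,
and $H$ is the common kernel in $\overline H$ of the characters
$\psi(u_i)-\psi(u_1)$, $2\leqslant i\leqslant k$. So $H$ is normal in
$\overline H$, the quotient is diagonalizable, and these $k-1$
characters generate $\X(\overline H/H)$. In particular,
$k\geqslant1+d$, where $d:=d(\overline H/H)$.

Let $\theta_1,\ldots,\theta_d$ generate $\X(\overline H/H)$. By the
above, $\theta_i=\psi(a_i)-\psi(b_i)$ for some monomials $a_i,b_i$ in
$u_1,\ldots,u_k$. Put $b=b_1\cdots b_d$ and
$$v_0=by^n,\qquad v_i=a_iy^n\prod_{j\neq i}b_j\quad(1\leqslant i\leqslant d).$$
For large $n$, Lemma \ref{Lem:product}(2) gives
$G_{[v_0]}=G_{[b]}\cap G_{[y]}=\overline H$. Moreover,
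$\psi(v_i)-\psi(v_0)=\theta_i$. So the stabilizer of the line through
$(v_0,\ldots,v_d)$ is the common kernel of the $\theta_i$ in
$\overline H$, which is $H$.
\end{proof}

\section{Some examples}\label{S:ex}
The notation $E,P,H_\Gamma$ below is that of Section \ref{S:NP}.

\begin{Ex}\label{Ex:frames}
Let $G=\SL_{n+1}$ and $H=R_u(P)$. Then $G/H$ is the quasiaffine variety
of $n$-tuples of linearly independent vectors in $\C^{n+1}$. An element
of $H^{sat}$ is scalar on $(\C^{n+1})^H=E$. So $H^{sat}=H_{\C^\times}$,
$\A_{G,H}\cong\C^\times$ and $\chi_\lambda=|\lambda|$. Thus $H$ is
exceptional. By Lemma \ref{Lem:sat}(4), the only irreducible module that
could contain $G/H$ is $\C^{n+1}$. Since $\dim G/H=n(n+1)$, we get
$\ell(G/H)=2$ for $n\geqslant2$. For $n=1$, of course, $\ell(G/H)=1$.
\end{Ex}

\begin{Ex}
The same failure occurs for spherical subgroups. Let $G=\SL_4$, and let
$H=H_{\SO_3}$ be the complexified group of proper Euclidean motions of
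three-space. It has no nontrivial characters, so it is observable. It is
spherical because $\dim S_\lambda(E)^{\SO_3}\leqslant1$. The normalizer
of $\SO_3$ in $\GL_3$ is $\C^\times\times\SO_3$. So again
$\A_{G,H}\cong\C^\times$ and $\chi_\lambda=|\lambda|$. As $E^{\SO_3}=0$,
no $\chi_\lambda$ equals $\pm1$, and $\ell(G/H)=2$.
\end{Ex}

\begin{Ex}
Let $G$ be arbitrary and $H$ finite. By Lemma \ref{Lem:sat}, $H^{sat}$
acts trivially on $\C(G/B)^H$. By Galois theory, each of its elements
acts on $G/B$ as an element of $H$. Hence
$\overline H=H^{sat}=HZ(G)$ and $\A_{G,H}\cong Z(G)/(Z(G)\cap H)$;
compare \cite{Losev}, Section 5. For $H=\{1\}$ the triple
$(\ell,\ell_{cl},\ell_{pr})$ equals $(1,2,2)$ if $G=\GL_n$, and
$(2,2,3)$ if $G=\operatorname{Spin}_8$. If $Z(G)$ is trivial, the triple
is $(1,1,1)$ for every finite $H$.
\end{Ex}

\begin{Ex}
Let $K$ be a connected compact Lie group, $L\subset K$ a closed
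subgroup, and $G,H$ their complexifications. We claim that the least
length of a nonzero {\it real} $K$-module containing $K/L$ as an orbit
is $k:=\max\{1,d(\A_{G,H})\}$.

By Lemma \ref{Lem:all}, some module $V=\bigoplus_{i=1}^kV(\lambda_i)$
satisfies condition (c) of Theorem \ref{Thm:stable}. Choose an
irreducible real $K$-submodule $U_i\subset V(\lambda_i)$. It spans
$V(\lambda_i)$ over $\C$. Averaging over $L$, we see that
$\bigoplus_iU_i^L$ spans $V^H$ over $\C$, and so is Zariski dense there.
Hence it contains a vector $v$ with $G_v=H$, and $K_v=K\cap H=L$.

Conversely, every irreducible real $K$-module embeds into some
$V(\lambda)$. So let $K_v=L$, where $v\in\bigoplus_{i=1}^jV(\mu_i)$. Fix
$K$-invariant inner products, and let $g\mapsto g^\dagger$ be the
antiinvolution of $G$ given by taking adjoints. An element
$g\in H^{sat}$ normalizes $H$. So it preserves the unique $H$-stable
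complement of $V(\lambda)^H$, which is the orthogonal one. Therefore
$g^\dagger$ acts on $V(\lambda)^H$ by the scalar
$\overline{\chi_\lambda(g)}$. By Lemma \ref{Lem:sat}(2), the group
$G_v\cap H^{sat}$ is stable under $\dagger$. By the polar decomposition,
it is the Zariski closure of its intersection with $K$, which is $L$.
Thus $G_v\cap H^{sat}=H$, and Lemma \ref{Lem:sat}(4) gives
$j\geqslant d(\A_{G,H})$.
\end{Ex}

\begin{thebibliography}{99}
\bibitem[BL]{BL} P. Bravi, D. Luna, {\it An introduction to wonderful
varieties with many examples of type $F_4$}, J. Algebra 329 (2011),
4--51; arXiv:0812.2340.
\bibitem[GJ]{GJ} M.R. Garey, D.S. Johnson, {\it Computers and
intractability}, Freeman, San Francisco, 1979.
\bibitem[Gr]{Grosshans} F.D. Grosshans, {\it Algebraic homogeneous
spaces and invariant theory}, Lecture Notes in Math. 1673, Springer,
1997.
\bibitem[KN]{KN} G. Kempf, L. Ness, {\it The length of vectors in
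representation spaces}, in: Algebraic geometry (Copenhagen, 1978),
Lecture Notes in Math. 732, Springer, 1979, 233--243.
\bibitem[Kn]{Knop} F. Knop, {\it Automorphisms, root systems, and
compactifications of homogeneous varieties}, J. Amer. Math. Soc. 9
(1996), 153--174.
\bibitem[L1]{Losev} I.V. Losev, {\it Embeddings of homogeneous spaces
into irreducible modules}, J. Algebra 322 (2009), 2621--2630;
arXiv:math/0606387. Our references are to the arXiv text.
\bibitem[L2]{weight} I.V. Losev, {\it Computation of weight lattices of
$G$-varieties}, arXiv:0709.0667.
\end{thebibliography}
\end{document}
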